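\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{On the height gap of local sets\\ of the two-dimensional Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level lines of the planar Gaussian free field carry a height gap of size $2\lambda$. We prove that every local set that is connected to the boundary has a gap of at least this size, at every interior point that is accessible from its complement and from every side. No boundedness, thinness or measurability is assumed. We deduce a complete description of the sets of labels of bounded-type thin local sets: a compact set with minimum $-a$ and maximum $b$ occurs if and only if $a,b>0$ and it avoids the interval $(b-2\lambda,2\lambda-a)$. We also determine when the labels characterize the local set. This extends a theorem of Aru, Sep\'ulveda and Werner from two values to arbitrary compact sets of values.
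\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}

Let $\Gamma$ be a zero-boundary Gaussian free field (GFF) in a simply connected domain $D$. We normalize the Green's function by $G_D(z,w)\sim(2\pi)^{-1}\log(1/|z-w|)$ and put $\lambda=\sqrt{\pi/8}$. A random closed set $A$ is a {\em local set} if one can write $\Gamma=\Gamma_A+\Gamma^A$, where $\Gamma_A$ restricts to a harmonic function $h_A$ in $D\setminus A$ and, given $(A,\Gamma_A)$, the field $\Gamma^A$ is a GFF in $D\setminus A$. Schramm and Sheffield \cite{SS} coupled SLE$_4$ with the GFF as a local set, in such a way that the boundary values on the two sides of the curve differ by $2\lambda$.

Aru, Sep\'ulveda and Werner \cite{ASW} introduced the {\em bounded-type thin local sets} (BTLS). A local set is a BTLS if $|h_A|$ is bounded by a deterministic constant, if $\Gamma_A=h_A\ind_{D\setminus A}$, and if each component of $A$ that misses $\partial D$ is isolated from the others and is not a point. They showed that a BTLS lies in a nested CLE$_4$ carpet and is connected to $\partial D$. They also settled the case of two values \cite[Proposition 2]{ASW}: for $a,b>0$, a BTLS with $h_A\in\{-a,b\}$ exists if and only if $a+b\ge2\lambda$. It is then unique and determined by $\Gamma$, and is denoted by $A_{-a,b}$.

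These two-valued sets are by now well understood. The way their loops touch is described in \cite{AS}, their dimension is computed in \cite{SSV}, and they are constructed in finitely connected domains in \cite{ALS}. As far as we know, there was no corresponding classification even for three values. For instance, can $h_A$ take exactly the values $-3\lambda/2$, $0$ and $3\lambda/2$? The range is wider than $2\lambda$, so that even the sharp inclusion $A\subset A_{-3\lambda/2,3\lambda/2}$ predicted in \cite{AS} would not by itself decide this.

We shall see that the answer is no. The reason is that the constant $2\lambda$ constrains each side of each point of a local set, whether or not this set is built from level lines.

\subsection{An overview of results}

Our statements are conformally invariant, and we take $D$ to be the unit disc $\D$. We always include $\partial D$ in a local set. Thus all BTLS are connected \cite[Proposition 4]{ASW}, and the components of the complement of a connected local set are simply connected.

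Call a BTLS {\em labelled} if almost surely $A\cap D\neq\emptyset$ and $h_A$ is constant in each component of $D\setminus A$. These constants are its {\em labels}. The second requirement is automatic when $h_A$ takes countably many values.

\begin{thm}\label{thm:values}
Let $S\subset\R$ be a non-empty compact set, with $-a=\min S$ and $b=\max S$. Let
$$J=\{x\in\R:\ b-2\lambda<x<2\lambda-a\}.$$
\begin{enumerate}
\item There exists a labelled BTLS whose set of labels almost surely has closure $S$ if and only if $a,b>0$ and $S\cap J=\emptyset$. It can then be chosen to be a measurable function of $\Gamma$.
\item Suppose that $a,b>0$ and $a+b\ge2\lambda$. Then $A_{-a,b}$ is the only labelled BTLS with labels in $S$ if and only if $S\setminus\{-a,b\}\subset J$.
\end{enumerate}
\end{thm}

The forbidden interval $J$ covers $[-a,b]$ when $a+b<2\lambda$, equals $(-a,b)$ when $a+b=2\lambda$, and disappears at $a+b=4\lambda$. For $S=\{-a,b\}$ one finds the criterion of \cite{ASW}.

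The obstruction in Theorem \ref{thm:values} comes from our main result, which is local and pathwise. Let $O$ be a component of $D\setminus A$, let $d_O$ be its hyperbolic distance, and let $\gamma:[0,\infty)\to O$ be a geodesic ray. We write $\mathcal C(\gamma)$ for the non-tangential cluster set of $h_A$ at the end of $\gamma$. It consists of all limits in $[-\infty,\infty]$ of sequences $h_A(w_n)$ such that $\sup_nd_O(w_n,\gamma(t_n))<\infty$ for some $t_n\to\infty$. The $L^\infty$ norm of a distribution that is not a bounded function is taken to be infinite.

\begin{thm}\label{thm:gap}
Let $A$ be any connected local set. Almost surely, for every component $O$ of $D\setminus A$, every geodesic ray $\gamma$ of $O$ that converges to a point $\xi\in D$, and every open neighbourhood $U\subset D$ of $\xi$,
$$\sup_{x\in\mathcal C(\gamma)}\|\Gamma_A-x\|_{L^\infty(U)}\ge2\lambda.$$
\end{thm}

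The constant is optimal, since equality holds for all such rays when $A=A_{-\lambda,\lambda}$. One cannot replace $\mathcal C(\gamma)$ by the limit along $\gamma$ alone: at the tip of a stopped level line, this limit is only $\lambda$ away from the values on the two sides. For BTLS, labelled or not, the theorem gives the following.

\begin{cor}\label{cor:btls}
If $A$ is a BTLS, then almost surely, whenever $h_A$ has a non-tangential limit $x$ at the end of a geodesic ray converging to $\xi\in D$,
$$\limsup_{z\to\xi}|h_A(z)-x|\ge2\lambda.$$
In particular, no such boundary value lies in $(\sup h_A-2\lambda,\ \inf h_A+2\lambda)$.
\end{cor}

Let us explain the idea of the proof. Suppose that $h_A=0$ in $O$, while $|\Gamma_A|$ stays below a constant smaller than $2\lambda$. Level lines cut out many small domains in which the field has a constant boundary value $y$. The set $A$ cannot enter those with $|y|$ slightly below $2\lambda$. If $|y|$ is slightly above $2\lambda$ and the domain lies in $O$, then $A$ cannot even touch it. But these domains touch each other so often that the two rules leave $O$ no room for a boundary. When $h_A$ is only asymptotically small along $\gamma$, we reach the same contradiction at a suitable small scale.

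Comparing a local set with level lines that cannot enter its complementary components is the method of \cite{ASW}, and the role of $4\lambda$ for touching loops was found in \cite{AS}. Showing that most scales are good at all points at once is a familiar strategy, see \cite{MQ}, and \cite{KMS} where it is applied to chains of level lines. Our comparison rests on a formula for $h_{A\cup B}$ in terms of $h_A$ and $h_B$ (Proposition \ref{prop:union}). For connected local sets, it provides the description that is asked for in the introduction of \cite{ASW}.

Sections \ref{S2} and \ref{S3} deal with pairs of general local sets. Section \ref{S4} contains the geometric statement about level lines. Theorem \ref{thm:gap} is proved in Section \ref{S5}, and its consequences for BTLS in Section \ref{S6}.

\section{Local sets and their unions}\label{S2}

We write $\F_A=\sigma(A,\Gamma_A)$, and $\rho_w^\eps$ for the translate to $w$ and dilate to radius $\eps$ of a fixed smooth radial probability density supported in $\D$. Under $\bP_z$, the process $X$ is a planar Brownian motion started at $z$, independent of everything else, and $T_A$ is its hitting time of $A$. Hyperbolic metrics have curvature $-1$, and $B_O(w,r)$ denotes an open hyperbolic ball in $O$. We refer to \cite{Po} for the Koebe estimates and for Carath\'eodory convergence. The Koebe growth theorem gives, for simply connected $O$,
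\begin{equation}\label{eq:green}
2\pi G_O(u,v)\le\log\big(2+16\,d(u,\partial O)/|u-v|\big).
\end{equation}

We use the following standard facts, see \cite[Section 3]{SS} and \cite[Section 2]{AS}.
\begin{itemize}
\item Suppose that the local sets $A$ and $B$ are conditionally independent given $\Gamma$; this holds if one of them is a function of $\Gamma$. Then $A\cup B$ is local, and given $\F_A$, the set $B\setminus A$ is a local set of $\Gamma^A$ with associated field $\Gamma_{A\cup B}-\Gamma_A$.
\item Conversely, exploring a local set of $\Gamma^A$ after $A$ produces a local set of $\Gamma$, and the two associated fields add up.
\item If a local set is a function of $\Gamma$, the event that it lies in a given closed set is determined by the restriction of $\Gamma$ to any neighbourhood of this closed set.
\end{itemize}

In this section and the next, $A$ and $B$ are connected local sets that are conditionally independent given $\Gamma$. For an $\F_A$-measurable test function $f$, put
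$$Z(f)=(\Gamma_{A\cup B}-\Gamma_A,f),\qquad q(f)=\iint f(u)\big(G_{D\setminus A}-G_{D\setminus(A\cup B)}\big)(u,v)f(v)\,du\,dv.$$
Computing $\E[e^{(\Gamma^A,f)}\mid\F_A]$ directly, and then by conditioning further on the local set $B\setminus A$, we get
\begin{equation}\label{eq:exp}
\E\big[e^{Z(f)-q(f)/2}\mid\F_A\big]=1.
\end{equation}
Markov's inequality, applied to multiples of $f$, then gives for all $s,v>0$
\begin{equation}\label{eq:tail}
\P\big(|Z(f)|>s,\ q(f)\le v\big)\le2e^{-s^2/(2v)}.
\end{equation}

The behaviour of $h_{A\cup B}$ away from $A\cap B$ is described in \cite[Lemma 3.11]{SS}. The point of the next statement is that it assumes nothing about $A\cap B$.

\begin{prop}\label{prop:union}
Let $\sigma_\eps$ be the first time at which $d(X,A\cup B)\le\eps$, and let $N_\eps$ be the event $\{d(X_{\sigma_\eps},A)=\eps\}$.
\begin{enumerate}
\item For each $z\in D$, the random variable
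$$\Big(h_{A\cup B}(z)-\bE_z\big[h_A(X_{\sigma_\eps})\ind_{N_\eps}+h_B(X_{\sigma_\eps})\ind_{N_\eps^c}\big]\Big)\ind_{\{d(z,A\cup B)>\eps\}}$$
tends to $0$ in $L^2(\P)$ as $\eps\to0$, and its $L^2$ norm is bounded uniformly in $z$ and $\eps$.
\item Almost surely, the restriction of the distribution $\Gamma_{A\cup B}-\Gamma_A$ to $D\setminus B$ is the locally integrable function $(h_{A\cup B}-h_A)\ind_{D\setminus A}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We work on $\{d(z,A\cup B)>\eps\}$, where $h_{A\cup B}(z)=\bE_z[h_{A\cup B}(X_{\sigma_\eps})]$. By Jensen's inequality and symmetry, it is enough to treat $Y_\eps=(h_{A\cup B}-h_A)(X_{\sigma_\eps})\ind_{N_\eps}$ under $\P\otimes\bP_z$.

Let $w$ be the first point of $X$ at distance $\eps$ from $A$. It depends only on $X$ and $A$, so \eqref{eq:tail} applies to $f=\rho_w^{\eps/2}$. On $N_\eps$ we have $w=X_{\sigma_\eps}$ and $Y_\eps=Z(f)$. On this event, harmonicity and \eqref{eq:green} also give
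$$q(f)=\bE_w\big[G_{D\setminus A}(w,X_{T_{A\cup B}})\big]\le\bP_w(T_B<T_A)\le1.$$
Hence $Y_\eps$ has uniform Gaussian tails. If $T_B<T_A$, then $N_\eps$ fails for all small $\eps$. Otherwise $\bP_{X_{\sigma_\eps}}(T_B<T_A)\to0$ by L\'evy's zero-one law. So $q(f)\ind_{N_\eps}\to0$ almost surely, and \eqref{eq:tail} shows that $Y_\eps\to0$ in probability, hence in $L^2$.

(2) Fix a disc $V$ with rational centre and radius, and work on the event that the concentric disc of twice the radius lies in $D\setminus B$. For $u,v$ near $V$,
$$0\le\big(G_{D\setminus A}-G_{D\setminus(A\cup B)}\big)(u,v)\le C_V\,\bP_u(T_B<T_A).$$
Thus, for $w\in V$, the quantity $q(\rho_w^\eps)$ is bounded, and by Beurling's estimate it tends to $0$ when $w\in A$. By \eqref{eq:tail}, $Z(\rho_w^\eps)$ has uniform Gaussian tails and tends to $0$ in probability on $\{w\in A\}$. On $\{w\notin A\}$ it is eventually equal to $(h_{A\cup B}-h_A)(w)$. The mollifications of $\Gamma_{A\cup B}-\Gamma_A$ therefore converge in $L^1(\P\otimes dw)$ on $V$ to the stated function.
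\end{proof}

\section{Comparison of two local sets}\label{S3}

We now show that $A$ cannot cross into a component of $D\setminus B$ at a place where its values are all on one side of those of $B$. It will be essential that the assumptions only need to hold for the given realization.

\begin{prop}\label{prop:compare}
Almost surely, the following holds for every component $L$ of $D\setminus B$ that is a Jordan domain and on which $\Gamma_A-h_B$ is a bounded function. Let $K\subset A$ be a continuum. Suppose that for some open set $U\supset K$ and some $\delta>0$, either $\Gamma_A-h_B\le-\delta$ on $L\cap U$ or $\Gamma_A-h_B\ge\delta$ on $L\cap U$. Then $K\subset L$ or $K\cap L=\emptyset$.
\end{prop}

\begin{proof}
By symmetry we treat the first case. Put $g=\Gamma_{A\cup B}-\Gamma_B$ and $\omega(z)=\bP_z(T_A<T_B)$. By Proposition \ref{prop:union}(2), $g$ is a function in $L$, equal to $\Gamma_A-h_B$ almost everywhere on $A\cap L$. By Proposition \ref{prop:union}(1) and Fubini's theorem, along a deterministic sequence $\eps\to0$ and for almost all $z\in L\setminus A$,
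$$g(z)=\lim\bE_z\big[(h_A-h_B)(X_{\sigma_\eps})\ind_{N_\eps}\big].$$
If $X$ stays in $U$ until $T_B$, the integrand is non-positive. If in addition $T_A<T_B$, it is at most $-\delta$ for small $\eps$. Hence there is a finite random $C$ such that for almost all $z\in L$,
\begin{equation}\label{eq:g}
g(z)\le-\delta\,\omega(z)+C\,\bP_z(X\text{ leaves }U\text{ before }T_B).
\end{equation}

For each $L$, choose in an $\F_B$-measurable way two conformal maps onto $\HH$ that send different boundary points to $\infty$. We use either of them as a coordinate. For rational intervals $I'\Subset I$ and $n\ge1$, fix a smooth function $f_n$ with
$$n^2\ind_{I'\times[2/n,3/n]}\le f_n\le n^2\ind_{I\times[1/n,4/n]},$$
and let $m_n=\int f_n\omega$. Since $G_\HH f_n\le n^2\int_{1/n}^{4/n}y\,dy\le8$, we have $\iint f_n(G_L-G_{L\setminus A})f_n\le8m_n$. Apply \eqref{eq:exp} to $-tf_n$, with $A$ and $B$ exchanged. By Fatou's lemma, almost surely, for all these countably many choices and all rational $t>0$,
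\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\big(-t(g,f_n)-4t^2m_n\big)<\infty.
\end{equation}

Suppose now that $K$ meets $L$ without being contained in it. Then a component $K_0$ of $K\cap L$ accumulates at some $p\in\partial L\cap K$, and we can assume that $p\in\R$ in our coordinate. Choose $I'\Subset I$ around $p$, so small that $U$ contains a neighbourhood of $\overline I$ in $\overline\HH$. The last term in \eqref{eq:g} is then $O(1/n)$ on the support of $f_n$, so that $(g,f_n)\le-\delta m_n+O(1)$. Taking $t<\delta/4$, we contradict \eqref{eq:fatou} as soon as $m_n\to\infty$.

To see that this is the case, let $s$ be small and $y\le s/10$. With probability at least $cy/s$, a Brownian motion started at $p+s+iy$ reaches the vertical line through $p$ and then exits $\HH$, without leaving $\{s/2<|z-p|<2s\}$. Such a path, together with its mirror image in that line, separates $p$ from $\{|z-p|\geq2s\}$ in $\HH$. One of the two paths therefore meets $K_0$, and
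$$\omega(p+s+iy)+\omega(p-s+iy)\ge cy/s.$$
Integrating gives $m_n\ge c'\log n$ for large $n$.
\end{proof}

\section{Cells cut out by level lines}\label{S4}

In this section, $\Phi$ is a zero-boundary GFF in $\D$, and $y_0\in\R$ and $0<\beta<\alpha<\lambda$ are fixed. All boundary values refer to $\Phi+y_0$.

\subsection{Review of level lines}

We only explore connected local sets that are functions of $\Phi$. A {\em $(u,v)$-domain} is a Jordan component of the complement of such a set, whose boundary is split into two arcs with boundary values $u$ and $v$. A Jordan component with constant boundary value $y$ is a {\em cell with label $y$}.

We recall from \cite[Theorems 1.1.1--1.1.4]{WW} that if $u>c$ and $v<c+2\lambda$, then the two marked points of a $(u,v)$-domain are joined by a level line with value $c+2\lambda$ on the side facing the $u$-arc and $c$ on the other side. It is a thin local set, a function of the field, and a simple continuous curve with the law of an SLE$_4((c-v)/\lambda;(u-c)/\lambda-2)$. It lies closer to the $u$-arc when $c$ is larger.

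By the standard properties of these processes, the curve contains no boundary arc. It touches the open $u$-arc if and only if $u<c+2\lambda$, and the open $v$-arc if and only if $v>c$. In these cases it does so arbitrarily close to its starting point. The components of its complement are $(c+2\lambda,u)$-domains and $(c,v)$-domains.

Consider a $(u,v)$-domain with $0<|u-v|<2\lambda$, and let $u'=u\pm2\lambda$ be such that $v$ lies between $u$ and $u'$. To {\em close the $u$-arc} is to draw the level line with $u$ facing the $u$-arc and $u'$ facing the $v$-arc. This produces one cell with label $u$, which has the whole $u$-arc and the whole new line on its boundary, together with some $(u',v)$-domains.

To {\em fill} the domain is to close the $u$-arc, then the $u'$-arcs of the new domains, and so on, as in \cite[Section 6]{ASW}. A given point almost surely belongs to a cell after finitely many steps. Indeed, the harmonic function at this point is a bounded martingale. Until the point is in a cell, it alternates between the two sides of $v$, and it stays away from $v$ because the harmonic measure of the $v$-arc decreases.

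In a cell with label $y\in(c,c+2\lambda)$, the two-valued set with labels $c$ and $c+2\lambda$ is called an arc loop ensemble (ALE). It contains the level line with these values between any two given boundary points. Inside the cell, it is a locally finite union of disjoint simple crosscuts. The components of its complement are cells, and each crosscut has cells with different labels on its two sides. See \cite[Section 6]{ASW}, \cite[Section 2]{QW} and \cite[Proposition 8.2]{MSW}.

\subsection{Iterated arc loop ensembles}

Let $\Lambda=\{-\alpha,\alpha\}+2\lambda\Z$, and let $c(y)$ be the largest element of $\Lambda$ that is strictly smaller than $y$. Start with $B_0=\partial\D$. To obtain $B_{n+1}$, explore in each component of $\D\setminus B_n$, with label $y$ say, the ALE with labels $c(y)$ and $c(y)+2\lambda$. We call the components of $\D\setminus B_n$ the {\em tiles} of generation $n$. Note that $y-c(y)$ takes at most three values. For nested CLE$_4$, a counterpart of the next lemma is proved in \cite{APP}.

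\begin{lemma}\label{lem:small}
Almost surely, the supremum of the diameters of the tiles of generation $n$ tends to $0$.
\end{lemma}

\begin{proof}
Consider first one of our ALEs in the strip $\Sigma=\R\times(-\pi/2,\pi/2)$. We claim that with probability at least $1-Ce^{-c\ell}$, it contains a curve that joins the two sides of $\Sigma$ within $\{1<\Re z<\ell-1\}$.

Let $E_j$ be the event that the level line joining $10j\ell_0\pm i\pi/2$ stays in $\{|\Re z-10j\ell_0|\le\ell_0\}$. We choose $\ell_0$ so that $\P(E_j)\ge1/2$. This event is determined by the field $\Phi'$ of the strip in $R_j=\{|\Re z-10j\ell_0|<2\ell_0\}$. Take cut-off functions $\chi_j(\Re z)$ that are equal to $1$ on $R_j$, are translates of each other, and have disjoint supports. The Poincar\'e inequality gives a constant $\kappa$ with $\sum_j\|\nabla(\chi_ju)\|_2^2\le\kappa\|\nabla u\|_2^2$ for $u\in H^1_0(\Sigma)$. By duality, for $f_j$ supported in $R_j$,
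$$\mathrm{Var}\sum_j(\Phi',f_j)\le\kappa\sum_j\mathrm{Var}(\Phi',f_j).$$
Under this covariance condition, the Gaussian H\"older inequality \cite[Theorem 1]{CDP} gives $\P(\bigcap_jE_j^c)\le\prod_j\P(E_j^c)^{1/\kappa}$. It is stated there for finite-dimensional vectors, and extends by martingale convergence. The claim follows.

Let $\varrho_n=\max_{z\in\overline\D}d(z,B_n)$. Each generation multiplies the conformal radius seen from a given point by a factor in $(0,1)$, whose conditional law is one of three fixed laws. So $\bigcup B_n$ is dense and $\varrho_n\to0$.

For a dyadic $\eta\le\varrho_n$, consider two points of $(\eta/4)\Z^2$ that lie in the same tile $Q$ of generation $n$, at hyperbolic distance $\ell\ge\eta^{-1/2}-2$. Map $Q$ onto $\Sigma$, sending these points to $0$ and $\ell$. Call the pair {\em uncut} if the event of the claim fails for the ALE of $Q$. Given $\F_{B_n}$, the probability that an uncut pair exists is at most $\sum_{\eta\le\varrho_n}C\eta^{-4}e^{-c\eta^{-1/2}}$, which tends to $0$.

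Suppose that there is no uncut pair. Let $z,z'$ lie in the same tile of generation $n+1$, and join them by the geodesic of its parent $Q$. Assume that two points of this geodesic are at distance at least $\eta$ from $\partial Q$, and at hyperbolic distance at least $\eta^{-1/2}$ from each other. The nearest grid points are within hyperbolic distance $1$ of them. The real part is monotone along the geodesics of $\Sigma$, so in the corresponding coordinate one of $z,z'$ lies in $\{\Re\le1\}$ and the other in $\{\Re\ge\ell-1\}$. The ALE then separates $z$ from $z'$, which is absurd.

The geodesic thus spends hyperbolic time at most $\eta^{-1/2}$ in $\{\eta\le d(\cdot,\partial Q)<2\eta\}$, where its Euclidean speed is at most $4\eta$. Summing over $\eta$ gives $|z-z'|\le C\sqrt{\varrho_n}$. This proves convergence in probability, and we conclude by monotonicity.
\end{proof}

\subsection{Soft and hard cells}

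A cell with label $y$ is {\em soft} if $|y|\ge2\lambda-\alpha$, and {\em hard} if $|y|\ge2\lambda+\beta$. Hard cells are thus also soft. A tile of generation $n\ge1$ either is soft or has label $\pm\alpha$.

Given a family $\LL$ of cells and a domain $W\subset\D$, we say that an open set $O\subset W$ is {\em saturated in $W$} if for all $L\in\LL$ with $\overline L\subset W$ and $L\cap O\ne\emptyset$,
$$L\text{ soft}\ \Longrightarrow\ L\subset O,\qquad\qquad L\text{ hard}\ \Longrightarrow\ \overline L\subset O.$$

\begin{prop}\label{prop:sat}
There is a family $\LL(y_0)$ of cells, coming from countably many local sets, such that almost surely the following holds for all domains $W\subset\D$.
\begin{enumerate}
\item Every non-empty open set that is saturated in $W$ is dense in $W$.
\item If $O\subset\CC$ is a simply connected domain and $O\cap W$ is non-empty and saturated in $W$, then $W\subset O$.
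\end{enumerate}
\end{prop}

The family consists of the tiles and of all the cells built in the proofs of the next two lemmas. In both lemmas, $Q$ is any tile of generation at least $1$.

\begin{lemma}\label{lem:hard}
Almost surely, every neighbourhood of every point of $\partial Q$ contains the closure of a hard cell $L\subset Q$ with $\overline L\cap\partial Q\ne\emptyset$.
\end{lemma}

\begin{proof}
By symmetry, let $Q$ have label $y\ge\alpha$, and put $c=y-\alpha+\beta$. The level line with values $c$ and $c+2\lambda$ between two boundary points cuts out arbitrarily small $(c+2\lambda,y)$-domains near its starting point. Closing their $(c+2\lambda)$-arcs gives hard cells that touch $\partial Q$. We do this separately for a countable dense set of starting points.
\end{proof}

\begin{lemma}\label{lem:sweep}
Almost surely, for all $W\supset\overline Q$ and all $O$ that are saturated in $W$ and meet $Q$, the set $O\cap\partial Q$ is dense in $\partial Q$.
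\end{lemma}

\begin{proof}
If $Q$ is soft, then $Q\subset O$ and Lemma \ref{lem:hard} applies. We may thus assume that $Q$ has label $\pm\alpha$.

We start with an observation. Let $L$ be the soft cell obtained by closing the $(2\lambda-\alpha)$-arc of a $(2\lambda-\alpha,\alpha)$-domain $R\subset Q$. Consider also the level line of $R$ with $2\lambda+\beta$ facing this arc and $\beta$ facing the $\alpha$-arc. Since $\beta<\alpha$, it touches the open $\alpha$-arc at some point $p$. Its excursion through $p$ away from the other arc bounds a $(2\lambda+\beta,2\lambda-\alpha)$-domain, which lies in $L$ by monotonicity of level lines. Closing the $(2\lambda+\beta)$-arc of this domain gives a hard cell $L'\subset L$ with $p\in\partial L'$. We put all such cells $L'$ in our family. Then
\begin{equation}\label{eq:link}
\text{if $O$ meets $L$, then $O$ meets the $\alpha$-arc of $R$.}
\end{equation}

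Now fix a rational point $z\in Q$ and an arc $I_0$ from a countable base of $\partial Q$, and put $P_0=Q$. We construct domains $P_n\ni z$ and arcs $I_n\subset\partial P_n$. Both $I_n$ and the complementary arc will carry a constant boundary value in $\{-\alpha,\alpha\}$. Let $\theta_n$ be the harmonic measure of $I_n$ seen from $z$ in $P_n$.

Suppose that $I_n$ has value $\alpha$ and the other arc has value $v$; otherwise change all signs. In step $n$, draw the level line $\eta$ of $P_n$ with $2\lambda-\alpha$ facing $I_n$ and $-\alpha$ facing the other arc. Then fill all the $(2\lambda-\alpha,\alpha)$-domains between $\eta$ and $I_n$. Almost surely, one of the following occurs.
\begin{enumerate}[(i)]
\item The point $z$ is in a soft cell, with label $2\lambda-\alpha$. We stop.
\item It is in a cell with label $-\alpha$ produced by the filling. This cell is $P_{n+1}$, and we choose $I_{n+1}$ so that $\theta_{n+1}=1/2$.
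\item It is in a $(-\alpha,v)$-domain beyond $\eta$. This domain is $P_{n+1}$, and $I_{n+1}$ is its boundary arc on $\eta$. Then $\theta_{n+1}\ge\theta_n$.
\end{enumerate}
We have $\theta_n\ge\min(\theta_0,1/2)$, and in cases (ii) and (iii) the harmonic function at $z$ changes by at least $2\alpha\theta_n$. As it is a bounded martingale, the construction almost surely stops.

Let $\Omega_n$ be the union of the soft cells produced by the filling in step $n$. Each of them is obtained as in the observation, in a domain whose $\alpha$-arc is a part of $I_n$. By \eqref{eq:link}, if $O$ meets $\Omega_n$, then it meets $I_n$. Moreover, each level line drawn in step $n$ has a dense set of points on the boundaries of these cells, so $I_{n+1}\subset\overline{\Omega_n}$. Since $O$ is open, if it meets $I_{n+1}$, then it meets $\Omega_n$.

Finally, if $O$ meets $Q$, it contains a rational point $z\in Q$, and $z\in\Omega_n$ at the last step of the corresponding construction. Backward induction shows that $O$ meets $I_0$.
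\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
(1) Let $Q$ be a tile of generation at least $1$ that meets $O$, with $\overline Q\subset W$. Some child of $Q$ meets $O$. By Lemma \ref{lem:sweep}, so does every child that shares a crosscut with it. By local finiteness, any two children are joined by a finite chain of such neighbours, so all children meet $O$. The same then holds for all descendants of $Q$, and Lemma \ref{lem:small} gives $Q\subset\overline O$.

Let $W'\Subset W$ be open, and let $F$ be the part of the boundary of $\overline O$ that lies in $W'$. By Lemma \ref{lem:small} and what precedes, $F\subset B_n$ for large $n$. We show that $F\subset B_n$ implies $F\subset B_{n-1}$.

A point $p\in F\setminus B_{n-1}$ lies on a crosscut of an ALE. It has a neighbourhood $N\subset W'$ that $B_n$ divides into two domains $N_1$ and $N_2$, lying in different tiles and both adjacent to all of $B_n\cap N$. Each $N_i$ misses $F$, so it is either contained in $\overline O$ or disjoint from it. Since $p\in\overline O$, we have for instance $N_1\subset\overline O$. By Lemma \ref{lem:hard}, $N_1$ contains a hard cell that touches $B_n\cap N$. This cell meets $O$, so its closure is in $O$, and hence $O$ meets $N_2$. Thus $N\subset\overline O$, which contradicts $p\in F$.

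By induction $F=\emptyset$. Since $W'$ is arbitrary and $W$ is connected, $O$ is dense in $W$.

(2) The complement of $O$ in the sphere is connected. If $W\not\subset O$, there are therefore arbitrarily small non-degenerate continua $K\subset W\setminus O$ through a point of $W$. We can then find an open rectangle $W'\subset W$ that is crossed by such a $K$, so that $W'\setminus K$ is disconnected. Let $W_1$ be one of its components. The set $O\cap W_1$ is non-empty by (1). It is saturated in $W'$, because connected subsets of $O$ avoid $K$. But it is not dense in $W'$, which contradicts (1).
\end{proof}

\section{The height gap of a general local set}\label{S5}

We first make Proposition \ref{prop:sat} quantitative, and then show that the quantitative version holds at most scales along every geodesic ray.

\subsection{A compactness argument}

Fix $0<\beta<\alpha<\lambda$, constants $\delta,M'>0$, and an increasing sequence $(\Psi(j))_{j\ge1}$. Let $\LL$ be the union of the families $\LL(y_0)$ over all rational $y_0$. For $L\in\LL(y_0)$, let $y(L)$ be its label minus $y_0$. This is its boundary value for the zero-boundary field $\Phi$.

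Consider triples $(O,w,H)$, where $O\subsetneq\CC$ is a simply connected domain, $w\in O$ satisfies
\begin{equation}\label{eq:norm}
|w|\le1/100,\qquad1/200\le d(w,\partial O)\le1/100,
\end{equation}
and $H$ is harmonic in $\frac12\D$ with $\|H\|_{L^2(\frac12\D)}\le M'$. They form a compact space, for Carath\'eodory convergence of $(O,w)$ and locally uniform convergence of $H$. Call a triple {\em $m$-admissible} if all $L\in\LL$ with $\overline L\subset\frac14\D$ satisfy:
\begin{enumerate}[(a)]
\item If $|y(L)+H|>2\lambda-\alpha-\delta$ on $\overline L$ and $L$ meets $O$, then $L\subset O$.
\item If $|y(L)+H|>2\lambda+\beta-\delta$ on $\overline L$, $w\notin L$, and $L$ meets $B_O(w,j)$ with $j\le m$, then $L\subset B_O(w,\Psi(j))$.
\end{enumerate}
Let $\mathcal E_m$ be the event that an $m$-admissible triple exists. It is an analytic set, and so it belongs to the completed $\sigma$-field of $\Phi$.

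\begin{lemma}\label{lem:compact}
$\P(\mathcal E_m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
These events decrease. On their intersection, choose $m$-admissible triples $(O_m,w_m,H_m)$ and a subsequential limit $(O,w,H)$. Let $\zeta$ be a point of $\partial O$ closest to $w$. Choose a disc $W\Subset\frac14\D$ around $\zeta$ and a rational $y_0$ such that $w\notin\overline W$ and $|H-y_0|<\delta$ on $\overline W$.

Let $L\in\LL(y_0)$ meet $O$, with $\overline L\subset W$. If $L$ is soft, then (a) gives $L\subset O_m$ for all large $m$ in the subsequence. Every point of $\partial O$ is a limit of points of $\partial O_m$, so $L\subset O$. If $L$ is hard, then (b) gives $L\subset B_{O_m}(w_m,\Psi(j))$ for some fixed $j$ and all large $m$, so $\overline L\subset O$.

Hence $O\cap W$ is non-empty and saturated in $W$, although $\zeta\notin O$. By Proposition \ref{prop:sat}(2), this has probability zero.
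\end{proof}

\subsection{Chains of discs}

A {\em grid disc} is an open disc with closure in $D$, with radius $2^{-j}$ and centre in $2^{-j-10}\Z^2$ for some $j$. A {\em $C_0$-chain} is a sequence $(V_k^1,V_k^2)_{k\ge1}$ of pairs of grid discs, for which there exist points $z_k$ and radii $r_k$ such that:
\begin{itemize}
\item the discs $B(z_k,r_k/C_0)$ are pairwise disjoint;
\item the discs $V_k^i$ and $V_{k+1}^i$ lie in $B(z_k,C_0r_k)$ and have radius at least $r_k/C_0$;
\item $d(V_k^1,V_k^2)\ge r_k/C_0$.
\end{itemize}
We use two discs per index because this guarantees that a chain contains many disjoint discs. The counting below is in the spirit of the well-separated pair decompositions of \cite{CK}.

\begin{lemma}\label{lem:chain}
For each $C_0\ge1$ there is a $p>0$ with the following property. Suppose that each grid disc is bad with probability at most $p$, and that these events are independent for pairwise disjoint discs. Then almost surely, for every $C_0$-chain and all large $n$, there are at most $n/10$ indices $k\le n$ such that both $V_k^1$ and $V_k^2$ are bad.
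\end{lemma}

\begin{proof}
All constants depend only on $C_0$. We first show that for any finite set $\mathcal I$ of indices, at least $c|\mathcal I|$ of the discs $V_k^i$, $k\in\mathcal I$, are pairwise disjoint. Go through $\mathcal I$ in order of increasing $r_k$. Select one of $V_k^1,V_k^2$ if it is disjoint from all the discs selected so far. If this is impossible, reject $k$.

Order the centres of the selected discs as $p_1,p_2,\dots$, each time taking a centre that is farthest from the previous ones. Put $s_i=d(p_i,\{p_1,\dots,p_{i-1}\})$ and $s_1=\infty$. Then $(s_i)$ is non-increasing, and for every $s>0$ each centre is at distance less than $s$ from $\{p_i:s_i\ge s\}$.

Let $k$ be rejected, so that $V_k^1$ and $V_k^2$ each meet a disc selected earlier. If one of these has an index $l$ with $r_l\ge r_k/(8C_0^2)$, then $r_k\asymp r_l$ and $|z_k-z_l|=O(r_k)$, and we charge $k$ to $l$. Otherwise, the centres of the two selected discs are at distance $t\asymp r_k$ from each other. They are within $t/3$ of two distinct points $p_i,p_{i'}$ with $s_i,s_{i'}\ge t/3$, say with $i>i'$. Then $t/3\le s_i\le2t$ and $|z_k-p_i|=O(r_k)$, and we charge $k$ to $p_i$. Since the discs $B(z_k,r_k/C_0)$ are disjoint, each selected disc is charged a bounded number of times. This proves our claim.

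Given the first pair of a chain, there are at most $C_1^n$ possibilities for its first $n$ pairs. The probability that one of them has more than $n/10$ indices with two bad discs is thus at most $C_1^n4^np^{cn/10}$. This is summable if $p$ is small. There are countably many first pairs, so the Borel--Cantelli lemma concludes the proof.
\end{proof}

Geodesic rays give rise to chains. Let $O\subset D$ be simply connected, let $\gamma$ be a unit-speed geodesic ray converging to $\xi\in D$, and put $z_k=\gamma(k)$ and $r_k=d(z_k,\partial O)$. There are points $w_k^1,w_k^2\in O$, within a universal hyperbolic distance of $z_k$, such that
$$d(w_k^i,\partial O)<10^{-3}|w_k^1-w_k^2|,\qquad i=1,2.$$
Indeed, each pointed simply connected domain contains two such points, close to two distinct boundary points. The condition is open, and the class of normalized univalent maps is compact.

For large $k$, choose a grid disc $V_k^i$ such that $(O,w_k^i)$ satisfies \eqref{eq:norm} once $V_k^i$ is mapped onto $\D$ by a translation and a dilation. By the Koebe estimates, these pairs form a $C_0$-chain for a universal $C_0$, and they shrink to $\xi$. We fix this $C_0$ and the corresponding $p$.

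\subsection{Proof of Theorem \ref{thm:gap}}

\subsubsection*{Choice of the constants}
For a grid disc $V$ of radius $r$, let $\Phi_V$ be the zero-boundary GFF in $V$ given by the Markov decomposition of $\Gamma$. For a distribution $\Theta$, put
$$\|\Theta\|_V^2=r^{-2}\int_{\frac12V}(\Theta,\rho_u^{r/4})^2\,du,$$
where $\frac12V$ is the concentric disc of radius $r/2$. By \eqref{eq:green}, both $\E\|\Phi_V\|_V^2$ and, when $V$ meets $A$, $\E[\|\Gamma^A\|_V^2\mid\F_A]$ are bounded by a universal constant. Choose $M$ so that $\P(\|\Phi_V\|_V>M)\le p/2$, and so that $\P(\|\Gamma^A\|_V>M\mid\F_A)\le1/100$ when $V$ meets $A$. Set $M'=2M+2\lambda$.

Let $A'$ be the connected local set obtained from $A$ by exploring $A_{-2\lambda,2\lambda}$ for $\Gamma^A$ in each component $O$ of $D\setminus A$. Then $\Gamma_{A'}-\Gamma_A$ is a function bounded by $2\lambda$. The explored set is a CLE$_4$ carpet \cite{ASW}. After uniformization, its loops are disjoint, do not touch the boundary, and only finitely many exceed any given diameter \cite{ShW}.

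For $w\in O$, let $F_j(w)$ be the union of $\overline{B_O(w,j)}$ with all the closed holes of this carpet that meet it. It is a compact connected subset of $O$. By conformal invariance, we can choose a universal increasing sequence $\Psi$ such that
\begin{equation}\label{eq:hull}
F_j(w)\subset B_O(w,\Psi(j))\quad\text{for all }j\ge1
\end{equation}
holds with conditional probability at least $99/100$ given $\F_A$.

For rational $\alpha,\beta,\delta$, choose $m$ with $\P(\mathcal E_m)\le p/2$. Declare $V$ bad if $\|\Phi_V\|_V>M$, or if $\mathcal E_m$ occurs for the rescaled field $\Phi_V$. The fields $\Phi_V$ are independent for disjoint discs, so Lemma \ref{lem:chain} applies.

Each cell of $\Phi_V$ is a component of the complement of a connected local set $B\supset\overline D\setminus V$ that is a function of $\Gamma$. Only countably many such sets are involved. For almost every value of $(A,\Gamma_A)$, therefore, $\Gamma^A$ is a GFF under the conditional law, and under this law the conclusions of Lemma \ref{lem:chain} and of Proposition \ref{prop:compare} hold almost surely, for all rational parameters and all pairs $(A,B)$ and $(A',B)$. We fix such a value. From now on, $A$ and $\Gamma_A$ are deterministic.

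\subsubsection*{Finding a good scale}
Suppose that the conclusion of the theorem fails for some $O$, $\gamma$ and $U$. Let $[x_0-R,x_0+R]$ be the smallest interval containing the essential range of $\Gamma_A$ on $U$, and let $s=\sup_{x\in\mathcal C(\gamma)}|x-x_0|$. Then $s\le R$, and our assumption says that $s+R<2\lambda$. In particular $s<\lambda$, and we can find rationals $0<\beta<\alpha<\lambda$ and $\delta>0$ with
$$R\le2\lambda-\alpha-2\delta,\qquad s\le\beta-3\delta.$$
Consider the chain associated with $\gamma$. By the definition of $\mathcal C(\gamma)$, for all large $k$ and $i=1,2$,
\begin{equation}\label{eq:flat}
V_k^i\subset U,\qquad|h_A-x_0|\le\beta-2\delta\quad\text{on }B_O(w_k^i,\Psi(m)).
\end{equation}

Let $\mathcal G_k$ be the event that, for both values of $i$, $\|\Gamma^A\|_{V_k^i}\le M$ and \eqref{eq:hull} holds for $w_k^i$. It has probability at least $96/100$. By Fatou's lemma, with positive probability the indices for which $\mathcal G_k$ fails have lower density less than $1/2$. In view of Lemma \ref{lem:chain}, there are then an index $k$ and an $i$ such that $\mathcal G_k$ and \eqref{eq:flat} hold and $V=V_k^i$ is not bad.

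Put $w=w_k^i$, and let $H$ be the harmonic function $\Gamma-\Phi_V-x_0$ in $V$. The following claim contradicts the fact that $V$ is not bad, and so completes the proof.

\begin{claim}
After mapping $V$ onto $\D$, the triple $(O,w,H)$ is $m$-admissible.
\end{claim}

\begin{proof}
The $L^2(\frac12\D)$ norm of the rescaled function is
$$\|H\|_V\le\|\Gamma_A-x_0\|_V+\|\Gamma^A\|_V+\|\Phi_V\|_V\le M'.$$
Let $L$ be a cell of the family $\LL$ of $\Phi_V$ with $\overline L\subset\frac14V$, and let $B$ be the corresponding local set. In $L$ we have $h_B-x_0=y(L)+H$, and $\Gamma_A$, $\Gamma_{A'}$ and $h_B$ are bounded functions. Under the assumption of (a) or (b), the sign of $y(L)+H$ is constant on $L$. We may take it to be positive.

In case (a), $\Gamma_A-h_B\le R-(2\lambda-\alpha-\delta)\le-\delta$ on $L$. Proposition \ref{prop:compare} with $K=A$ shows that $A\cap L=\emptyset$. Hence $L\subset O$.

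In case (b), let $K$ be the boundary of the unbounded component of $\CC\setminus F_j(w)$. It is a continuum contained in $A'$, since each hole of the carpet is either contained in $F_j(w)$ or disjoint from it. By \eqref{eq:hull}, $B_O(w,\Psi(j))$ is a neighbourhood of $K$. On its intersection with $L$, \eqref{eq:flat} gives
$$\Gamma_{A'}-h_B\le(2\lambda+\beta-2\delta)-(2\lambda+\beta-\delta)=-\delta.$$
By Proposition \ref{prop:compare} for $(A',B)$, either $K\subset L$ or $K\cap L=\emptyset$. In the first case the Jordan domain $L$ would contain $F_j(w)$, and hence $w$, which is excluded. In the second case, since $L$ meets $F_j(w)$, it avoids the unbounded component of $\CC\setminus F_j(w)$. It is therefore contained in the Jordan domain $B_O(w,\Psi(j))$.
\end{proof}

\section{BTLS with a prescribed set of values}\label{S6}

\subsection{Proof of Corollary \ref{cor:btls}}
By \cite[Propositions 3 and 4]{ASW}, a BTLS has zero area and is connected. By thinness, $\|\Gamma_A-x\|_{L^\infty(U)}=\sup_{U\setminus A}|h_A-x|$. We apply Theorem \ref{thm:gap} with $\mathcal C(\gamma)=\{x\}$, and let $U$ shrink to $\xi$.

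\subsection{Proof of Theorem \ref{thm:values}}

\subsubsection*{Necessity}
Let $A$ be a labelled BTLS with labels in $S$, and let $O$ be a component of $D\setminus A$ with label $x$. As $O\ne D$, its boundary meets $D$. Endpoints of geodesic rays are dense in $\partial O$, so Corollary \ref{cor:btls} applies. It gives $b-x\ge2\lambda$ or $x+a\ge2\lambda$. In other words,
\begin{equation}\label{eq:nolabel}
\text{almost surely, no label of $A$ belongs to $J$.}
\end{equation}
Since $J$ is open, if the labels are dense in $S$ then $S\cap J=\emptyset$.

If $a\le0$ or $b\le0$, then $\Gamma_A$ has a constant sign. As $\E(\Gamma_A,f)=0$ for all test functions $f$, this forces $h_A=0$, which contradicts Corollary \ref{cor:btls}. So $a,b>0$.

\subsubsection*{Construction and measurability}
Assume that $a,b>0$ and $S\cap J=\emptyset$. Since $b\notin J$, we have $a+b\ge2\lambda$. If $a+b=2\lambda$, then $S=\{-a,b\}$ and we take $A_{-a,b}$. Otherwise, fix $0<\eps<\min(a,b,2\lambda,a+b-2\lambda)$ and a sequence $(x_j)$ that is dense in $S$.

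A two-valued set almost surely has infinitely many components with each of its labels. For an ALE this is clear from the filling construction. Any other two-valued set can be built by starting with an ALE that has a label strictly between the two target values \cite[Section 6.2]{ASW}. Each of the infinitely many cells with this label then produces either target value independently, with a fixed positive probability.

Explore $A_{-a+\eps,b}$, and enumerate its components with label $-a+\eps$. In the $j$-th one, proceed as follows.
\begin{itemize}
\item If $x_j\ge2\lambda-a$, explore the two-valued set with labels $-a$ and $x_j$.
\item Otherwise $x_j\le b-2\lambda$. Explore the two-valued set with labels $-a$ and $b-\eps$. Then, in each of its components with label $b-\eps$, explore the one with labels $x_j$ and $b$.
\end{itemize}
Each time, the two target values differ by at least $2\lambda$ and the current label lies strictly between them, so these sets exist. The result is a connected local set $A$ that is a function of $\Gamma$. The field $\Gamma_A$ is the sum of the fields of the explored sets, and is thus the bounded function $h_A\ind_{D\setminus A}$. So $A$ is a labelled BTLS. Its labels belong to $S$ and include every $x_j$. This proves (1).

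\subsubsection*{Uniqueness}
If $S\setminus\{-a,b\}\subset J$, then by \eqref{eq:nolabel} a labelled BTLS with labels in $S$ only has the labels $-a$ and $b$. It is therefore equal to $A_{-a,b}$ by \cite[Proposition 2]{ASW}. If instead some $x\in S\setminus\{-a,b\}$ lies outside $J$, then part (1) applied to $\{-a,x,b\}$ gives a labelled BTLS different from $A_{-a,b}$. This proves (2).

\subsection{Some remaining questions}
Connectedness is used in Theorem \ref{thm:gap} both to define the boundary values and in the proof, and we make no claim about disconnected local sets. Also, Theorem \ref{thm:values} identifies the possible sets of labels, but not the possible laws of the label at a given point. Describing these laws is the analogue for the GFF of the Skorokhod embedding problem, and we leave it open.

\end{document}
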